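\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\G{{\mathcal G}}
\def\F{{\mathcal F}}
\def\HO{{\mathcal H}}
\def\ls{{\lambda^\sharp_\mu}}
\def\eps{{\varepsilon}}
\numberwithin{equation}{section}

\begin{document}

\title[Ground states for NLS with combined powers in a harmonic trap]
{Uniqueness and stability of ground states for the Schr\"odinger equation with combined nonlinearities and harmonic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study standing waves of the Schr\"odinger equation with a harmonic potential, a focusing power and a larger defocusing power. In every dimension, and for all exponents and coupling constants, we show that standing waves exist exactly on a closed half-line of frequencies, and that on this whole half-line the ground state exists and is unique up to a phase. It is orbitally stable, endpoint included, as soon as the nonlinearity is not energy-supercritical. Near the endpoint its action is positive, which disproves two conjectures of Carles and Il'yasov. When the focusing power is not energy-supercritical, we also find the exact number of positive solutions at each frequency. The main step is an identity which determines the direction of a turning point in the presence of the potential.
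\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper is devoted to the standing waves of
\begin{equation}\label{Sch}
 i\partial_t\psi+\Delta\psi=|x|^2\psi-\mu|\psi|^{p-2}\psi+|\psi|^{q-2}\psi,\qquad x\in\R^N,
\end{equation}
where $N\ge1$, $\mu>0$ and $2<p<q<\infty$. The model case is the trapped cubic-quintic equation, $(p,q)=(4,6)$. We work in $X=\Sigma\cap L^q(\R^N)$, where
\[
 \Sigma=\{u\in H^1(\R^N);\ xu\in L^2(\R^N)\},\qquad
 \|u\|_\Sigma^2=\int_{\R^N}|\nabla u|^2+|x|^2|u|^2 .
\]
If $(N-2)q\le 2N$, then $X=\Sigma$. If $(N-2)q<2N$, the Cauchy problem is globally well-posed in $\Sigma$ (see \cite[Section~9.2]{Caz} and \cite[Lemma~4.1]{CI}), and the flow preserves the \emph{energy} and the \emph{mass},
\[
 H_\mu(\psi)=\frac12\|\psi\|_\Sigma^2-\frac\mu p\int|\psi|^p+\frac1q\int|\psi|^q,\qquad
 Q(\psi)=\frac12\int|\psi|^2 .
\]
The profile of a standing wave $e^{i\lambda t}u(x)$ with \emph{frequency} $\lambda\in\R$ satisfies
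\begin{equation}\label{1S}
 -\Delta u+|x|^2u+\lambda u-\mu|u|^{p-2}u+|u|^{q-2}u=0 .
\end{equation}
By a solution of \eqref{1S} we mean a complex-valued critical point in $X$ of the \emph{action} $S_{\lambda,\mu}=H_\mu+\lambda Q$.

\begin{definition}
A \emph{ground state} is a nontrivial solution of \eqref{1S} whose action is the least among all nontrivial solutions with the same $\lambda$ and $\mu$. We write $\G_{\lambda,\mu}$ for the set of ground states, and $\hat S_{\lambda,\mu}$ for their action.
\end{definition}

The closest earlier result is due to Carles and Il'yasov \cite[Theorem~1.3]{CI}. For $N=2$ and $\mu$ above a threshold $\hat\mu^0>0$, they obtain ground states for $0\le\lambda\le\hat\lambda^*_\mu$, where $\hat\lambda_\mu^*$ is the frequency at which $\hat S_{\lambda,\mu}$ vanishes, and they prove that the \emph{set} $\G_{\lambda,\mu}$ is orbitally stable. Uniqueness is not addressed there, and it is conjectured that no ground state has positive action \cite[Remark~1.6]{CI}.

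Uniqueness is known for several neighbouring equations. For a single focusing power with the harmonic potential, see \cite{HO,SW}. For a single defocusing power it follows from convexity \cite{BO,LWZ}. Without potential, see \cite{OS,LRN} for the nonlinearity of \eqref{1S}, and \cite{SZ} for two focusing powers. Recent works with both a trap and two powers treat other questions, such as the large mass limit of energy minimizers \cite{LW}, or blow-up when both powers are focusing \cite{HXY}. We know of no uniqueness theorem for \eqref{1S}. One difficulty is that its positive solutions are in general \emph{not} unique.

\smallbreak
Our main result describes the ground states for all values of the parameters.

\begin{theorem}\label{theo:main}
Let $N\ge1$, $2<p<q<\infty$ and $\mu>0$. There exist real numbers $-N<\lambda^0_\mu<\ls$ with the following properties.
\par $(1^o)$ Equation \eqref{1S} has a nontrivial solution if and only if $\lambda\le\ls$. For each such $\lambda$,
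\[
 \G_{\lambda,\mu}=\{e^{i\theta}U_\lambda;\ \theta\in\R\},
\]
where $U_\lambda$ is positive, radial and decreasing in $|x|$. Every solution $w$ of \eqref{1S} satisfies $|w|\le U_\lambda$.
\par $(2^o)$ The map $\lambda\mapsto U_\lambda\in\Sigma$ is continuous on $(-\infty,\ls]$, and of class $C^1$ with $\partial_\lambda U_\lambda<0$ on $(-\infty,\ls)$. The lowest eigenvalue of
\[
 -\Delta+|x|^2+\lambda-\mu(p-1)U_\lambda^{p-2}+(q-1)U_\lambda^{q-2}
\]
is positive for $\lambda<\ls$, and zero for $\lambda=\ls$.
\par $(3^o)$ The function $\lambda\mapsto\hat S_{\lambda,\mu}$ is increasing and strictly concave, and it vanishes at $\lambda_\mu^0$. In particular, ground states have positive action for $\lambda_\mu^0<\lambda\le\ls$.
\par $(4^o)$ If $(N-2)q\le2N$, then $e^{i\lambda t}U_\lambda$ is orbitally stable for every $\lambda\le\ls$. That is, for each $\eps>0$ there is $\delta>0$ such that any solution $\psi\in C(I;\Sigma)$ of \eqref{Sch}, on an interval $I\ni0$, which preserves mass and energy and satisfies $\|\psi(0)-U_\lambda\|_\Sigma<\delta$, also satisfies
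\[
 \sup_{t\in I}\inf_{\theta\in\R}\|\psi(t)-e^{i\theta}U_\lambda\|_\Sigma<\eps .
\]
\end{theorem}

For $(N-2)q<2N$, statement $(4^o)$ applies with $I=\R$ to all data close to $U_\lambda$. Its wording also covers the energy-critical case, such as the cubic-quintic equation in $\R^3$. In the setting of \cite{CI} one has $\hat\lambda_\mu^*=\lambda^0_\mu$, so the interval of frequencies treated there is extended on both sides.

The proof rests on the uniqueness of the positive solution whose linearized operator is nonnegative. We follow the bifurcation approach of Korman, Li and Ouyang \cite{KLO} and Ouyang and Shi \cite{OS}, which is based on \cite{CR}; see \cite{Ko} for some non-autonomous problems on a ball. In this approach one must find the sign of $\int f''(u)\phi^3$, where $f$ is the nonlinearity and $\phi>0$ solves the linearized equation. Those authors do so by comparing $\phi$ with $-\partial_ru$. This carries over to \eqref{1S} for $N=1$. For $N\ge2$, the potential and the centrifugal term enter the comparison with opposite signs. We use instead an exact formula for the integral (Lemma~\ref{lem:id}), together with two pointwise bounds on logarithmic derivatives (Lemmas~\ref{lem:lower} and~\ref{lem:upper}).

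With one further argument, we can count all positive solutions.

\begin{theorem}\label{theo:main2}
Let $N\ge1$, $2<p<q<\infty$, $\mu>0$, and assume $(N-2)p\le2N$.
\par $(1^o)$ If $\lambda\le-N$ or $\lambda=\ls$, then $U_\lambda$ is the only positive solution of \eqref{1S}.
\par $(2^o)$ If $-N<\lambda<\ls$, there are exactly two positive solutions, $U_\lambda$ and $V_\lambda$. The map $\lambda\mapsto V_\lambda\in\Sigma$ is $C^1$. It tends to $0$ as $\lambda\to-N$, and to $U_{\ls}$ as $\lambda\to\ls$.
\end{theorem}

In \cite{CI}, a \emph{fundamental frequency solution} at level $S$ is a nontrivial solution with action $S$ whose frequency is the largest among all such solutions. It is conjectured in \cite[Remark~1.6]{CI} that these are unstable when $S>0$. Set $S^\sharp_\mu=\hat S_{\ls,\mu}>0$.

\begin{corollary}\label{cor:FFS}
For every $S\le S^\sharp_\mu$, the fundamental frequency solutions at level $S$ are the functions $e^{i\theta}U_\lambda$, where $\lambda$ is determined by $\hat S_{\lambda,\mu}=S$. They are orbitally stable if $(N-2)q\le2N$. Hence both conjectures of \cite[Remark~1.6]{CI} fail, for all $2<p<q$ and all $\mu>0$.
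\end{corollary}

\begin{remark}
The action of $V_\lambda$ has derivative $Q(V_\lambda)$, so it increases from $0$ to $S_\mu^\sharp$. Under the assumptions of Theorem~\ref{theo:main2}, no positive solution has action larger than $S_\mu^\sharp$. The positive solutions of prescribed action asserted in \cite[Theorem~1.5]{CI} can therefore exist only for $S\le S^\sharp_\mu$. Our proofs do not use the results of \cite{CI}.
\end{remark}

\begin{remark}
We do not decide the dynamical stability of $V_\lambda$, which is not a ground state. Nor do we count the positive solutions when $(N-2)p>2N$; for a single supercritical power, the curve of solutions can oscillate \cite{BFPS}.
\end{remark}

\subsection*{Notations}
We set $n=N-1$, $a=p-2$, $b=q-2$, and
\[
 g(t)=\mu|t|^a-|t|^b,\qquad f(t)=tg(t),\qquad F(t)=\int_0^tf .
\]
The operator $\HO=-\Delta+|x|^2$ has lowest eigenvalue $N$, with eigenfunction $\gamma=e^{-|x|^2/2}$. Radial functions are viewed as functions of $r=|x|$, and $D=r\frac{d}{dr}$.

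\section{Positive solutions and the linearized operator}\label{sec:prelim}

For a positive solution $u$, let
\[
 L=\HO+\lambda-f'(u),
\]
and let $\nu(u)$ be its lowest eigenvalue. This eigenvalue is simple, with a positive radial eigenfunction. We call $u$ \emph{semi-stable} if $\nu(u)\ge0$, and \emph{degenerate} if $\ker L$ contains a nonzero radial function. The next proposition collects standard facts, which are proved in Appendix~\ref{sec:app}. It allows $\mu=0$.

\begin{proposition}\label{prop:basic}
$1.$ If $w$ solves \eqref{1S}, then $|w|$ is a weak subsolution, and $|w|+|\nabla w|\le Ce^{-|x|^2/5}$, where $C$ is uniform for bounded $\lambda\in\R$ and $\mu\ge0$.\\
$2.$ A nontrivial solution $u\ge0$ is smooth, positive and radial, with $u'(r)<0$ for $r>0$ and $u''(0)<0$. Every $\phi\in\ker L$ is smooth, and $|\phi|+|\nabla\phi|\le Ce^{-|x|^2/5}$.\\
$3.$ Let $y$ be $u$, or a radial element of $\ker L$ which is positive for large $r$. Then $y'/(ry)\to-1$ as $r\to\infty$.
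\end{proposition}

In the rest of this section and in the next, $\mu>0$ and $u$ is a positive solution. Set
\[
 z=-u',\quad \eta=\frac{rz}{u},\quad \Gamma=g(u)-f'(u)=bu^b-a\mu u^a,\quad K=2r^2+\lambda-g(u).
\]
Differentiation of \eqref{1S} gives
\begin{equation}\label{eq:L}
 Lu=\Gamma u,\qquad Lz=2ru-\frac{n}{r^2}z,\qquad L(rz)=2Ku .
\end{equation}
Since $u$ decreases to $0$, there is $r_g\in[0,\infty)$ such that $\Gamma>0$ on $[0,r_g)$ and $\Gamma<0$ on $(r_g,\infty)$. We shall use repeatedly the formula
\begin{equation}\label{eq:green}
 \big(r^n(y_1y_2'-y_1'y_2)\big)'=r^n(y_2Ly_1-y_1Ly_2).
\end{equation}

\begin{lemma}\label{lem:ratio}
Let $\phi\in\ker L$ be real, radial and nonzero. Then $\phi$ has finitely many zeros, all in $(r_g,\infty)$. Let $R$ be the last one, with $R=0$ if there is none, and choose the sign so that $\phi>0$ on $(R,\infty)$. Then $u\phi'+z\phi>0$ on $(R,\infty)$, and $\phi/u$ is bounded.
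\end{lemma}

\begin{proof}
By uniqueness for the radial ODE, $\phi(0)\ne0$ and the zeros are simple. The potential of $L$ is positive for large $r$, so there are finitely many of them. By \eqref{eq:green},
\[
 r^nu^2(\phi/u)'=r^n(u\phi'+z\phi)=\int_0^r\Gamma u\phi\,t^ndt=-\int_r^\infty\Gamma u\phi\,t^ndt .
\]
The first integral shows that $|\phi|/u$ is increasing on $[0,r_g]$. The second one is positive for $r>\max(R,r_g)$. Finally, $r^nu\phi$ is decreasing for large $r$, so there $(\log(\phi/u))'\le\int_r^\infty|\Gamma|\,dt$, which is integrable.
\end{proof}

For such a $\phi$, \eqref{eq:L} and \eqref{eq:green} give
\begin{equation}\label{eq:W0}
 \big(r^n(z\phi'-z'\phi)\big)'=r^n\phi\Big(2ru-\frac n{r^2}z\Big),
\end{equation}
and therefore
\begin{equation}\label{eq:W}
 W:=r^n(rz\phi'-rz'\phi+z\phi)\quad\text{satisfies}\quad W'=2r^n(r^2u\phi+z\phi').
\end{equation}
Note that $W$ vanishes at $0$ and at infinity.

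\begin{lemma}\label{lem:low}
If $\lambda\le-N$, then $u$ is nondegenerate.
\end{lemma}

\begin{proof}
The function $r^n\gamma(ru-z)$ vanishes at $0$ and at infinity, and its derivative is $r^n\gamma u(\lambda+N-g(u))$. As $\lambda+N\le0$, the last factor changes sign at most once, from positive to negative. Hence $z<ru$ for $r>0$. If $\phi$ and $R$ are as in Lemma~\ref{lem:ratio}, then
\[
 W'>2r^n\frac\phi u(r^2u^2-z^2)>0\quad\text{on }(R,\infty).
\]
This is impossible, since $W(R)=R^Nz(R)\phi'(R)\ge0$ and $W(\infty)=0$.
\end{proof}

\section{Direction of a turning point}\label{sec:turn}

The following proposition is the core of the paper.

\begin{proposition}\label{prop:key}
Let $u$ be a positive solution with $\nu(u)=0$, and let $\phi>0$ span $\ker L$. Then
\[
 \int_0^\infty f''(u)\phi^3r^n\,dr<0 .
\]
\end{proposition}

The integral converges because $\phi\le Cu$. Set $k=\lambda-f'(u)$, so that $k'=f''(u)z$. On $(0,\infty)$, the function $f''$ changes sign once, from positive to negative. Hence there is $r_0\in[0,\infty)$ such that
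\begin{equation}\label{eq:k}
 k'<0\ \text{ on }(0,r_0),\qquad k'>0\ \text{ on }(r_0,\infty).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:key} for $N=1$]
We adapt the argument of \cite{KLO}. The function $z\phi'-z'\phi$ is increasing by \eqref{eq:W0} and tends to $0$, so $\phi/z$ is decreasing. Next,
\[
 (z\phi''-z'\phi')'=f''(u)z^2\phi+2r(u\phi'+z\phi),
\]
so Lemma~\ref{lem:ratio} gives $\int_0^\infty f''(u)z^2\phi\,dr<0$. In particular $r_0>0$. With $c=\phi(r_0)/z(r_0)$, we have $f''(u)(\phi^2-c^2z^2)\le0$ everywhere. Thus $\int f''(u)\phi^3\le c^2\int f''(u)z^2\phi<0$.
\end{proof}

\emph{In the rest of this section, we assume $N\ge2$.} Introduce
\[
 \tau=\frac z{ru},\quad \rho=\frac{\phi'}{r\phi},\quad s=\frac{r\phi'}\phi-\frac{rz'}z,\quad A=r^2\rho,\quad Y=\frac{2r^2}\tau .
\]
These are smooth even functions of $r$, with $\tau>0$, $\eta=r^2\tau$ and $s(0)=-1$. At infinity, $\tau\to1$ and $\rho\to-1$. Also $s=O(r^2)$, because $rz'/z=-n-(r^2+\lambda-g(u))/\tau$. Lemma~\ref{lem:ratio} reads
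\begin{equation}\label{eq:pos}
 \tau+\rho>0,\quad\text{that is,}\quad \eta+A>0\qquad(r>0).
\end{equation}
The equations for $\phi$ and $z$ become
\begin{align}
 D\rho&=r^2(1-\rho^2)-N\rho+k,\label{eq:rho}\\
 D\tau&=\tau(A+\eta-s-1),\label{eq:tau}\\
 Ds&=(s+1)(s-n)-2As+Y.\label{eq:s}
\end{align}
We first bound $s$ from below.

\begin{lemma}\label{lem:lower}
We have $s>-1$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
We claim that $k<N\rho$ at every point $r_*>0$ where $|\rho|<1$. Let $c=\rho(r_*)$ and $y=r^Ne^{cr^2/2}\phi\,(\rho-c)$. This function vanishes at $0$, at $r_*$ and at infinity, and
\[
 y'=r^ne^{cr^2/2}\phi\,\big((1-c^2)r^2+k-Nc\big).
\]
By Rolle's theorem, $k<Nc$ at some point on each side of $r_*$. Then \eqref{eq:k} gives $k(r_*)<Nc$, as claimed.

By \eqref{eq:W}, $W=r^nz\phi\,(s+1)$ and $W'=2r^{n+2}u\phi\,(1+\tau\rho)$. If the lemma fails, $W$ attains a nonpositive minimum at some $r_*>0$. At this point $s\le-1$, $\tau\rho=-1$ and $D(\tau\rho)\ge0$, and \eqref{eq:pos} forces $-1<\rho<0$. However, \eqref{eq:rho} and \eqref{eq:tau} yield
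\[
 D(\tau\rho)=\eta(1+\tau\rho)+\tau(k-N\rho)-\tau\rho(s+1),
\]
which is negative at $r_*$ by the claim.
\end{proof}

The upper bound involves
\[
 \omega=\frac{A+n-1}{r^2}.
\]
By \eqref{eq:rho}, with $\Theta=k+N-4$,
\begin{equation}\label{eq:omega}
 D\omega=(\omega-1)\big(N-4-r^2(1+\omega)\big)+\Theta .
\end{equation}

\begin{lemma}\label{lem:omega}
There is $r_2\ge0$ such that $\omega>1$ on $(0,r_2)$ and $\omega<1$ on $(r_2,\infty)$. At each point of $(0,r_2)$, either $D\omega<0$, or else $2r^2<n$ and $D\omega<\eta(\omega-1)$.
\end{lemma}

\begin{proof}
The function $y=r^2e^{r^2/2}\phi\,(\omega-1)$ satisfies $y'=re^{r^2/2}\phi\,\Theta$. Moreover $y(0)=(N-2)\phi(0)\ge0$, and $y<0$ for large $r$. So the set $J=\{\Theta\le0\}$ is nonempty, and by \eqref{eq:k} it is an interval containing $r_0$. The function $y$ increases to the left of $J$, decreases on $J$, and increases through negative values to the right of $J$. This gives $r_2$, and $r_2\in J$. Let $r_1=\min J\le\min(r_0,r_2)$.

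Differentiating \eqref{eq:omega}, we find
\[
 D\big(r^N\phi^2D\omega\big)=r^N\phi^2\big(2r^2(1-\omega^2)+Dk\big),
\]
which is negative on $(0,r_1)$. Since $r^ND\omega=r^ND\rho-2(N-2)r^{N-2}\to0$ as $r\to0$, we get $D\omega<0$ on $(0,r_1)$.

At the other points of $(0,r_2)$ we have $\Theta\le0$, hence
\[
 \frac{D\omega}{\omega-1}\le N-4-r^2(1+\omega)=-2-r^2-A .
\]
The middle expression is negative if $2r^2\ge n$. The last one is less than $\eta$ by \eqref{eq:pos}.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $s<0$ for large $r$, and $Y\ge s(A+n-1)$ wherever $s>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:W0}, $r^n(z\phi'-z'\phi)$ is increasing for large $r$. It tends to $0$, so $s<0$ for large $r$. Let $m=\tau s$. We must show that $m\omega\le2$ wherever $m>0$. Note that $m<0$ near $0$ and near infinity, and that by \eqref{eq:tau} and \eqref{eq:s},
\begin{equation}\label{eq:m}
 Dm=2r^2-n\tau+m(\eta-A-n).
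\end{equation}
Let $\beta=\max(1,2r^2/n)$. By Lemma~\ref{lem:omega}, there is $r_3\in[0,r_2]$ such that $\omega>\beta$ on $(0,r_3)$ and $\omega<\beta$ on $(r_3,\infty)$.

\smallbreak
\emph{First step: $m\omega<2$ on $(0,r_3)$.} This holds near $0$. At a point of $(0,r_3)$ where $m\omega=2$, \eqref{eq:m} gives
\[
 D(m\omega)=-2+\tau(2r^2-n\omega)+\frac{2D\omega}\omega .
\]
If $D\omega<0$, this is negative because $\omega>\beta$. Otherwise, Lemma~\ref{lem:omega} gives $2r^2<n$ and $2D\omega/\omega<2r^2\tau(\omega-1)$, so that $D(m\omega)<-2+\tau\omega(2r^2-n)<0$. Hence $m\omega$ cannot reach the value $2$.

\smallbreak
\emph{Second step: $m<1$ when $2r^2\le n$.} At such a point with $m=1$, \eqref{eq:m} and \eqref{eq:pos} give $Dm<(2r^2-n)(1+\tau)\le0$. Hence $m$ cannot reach the value $1$.

\smallbreak
\emph{Third step: $r^2m<n$ when $r>r_3$ and $2r^2>n$.} At such a point with $r^2m=n$, \eqref{eq:m} gives
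\[
 D(r^2m)=2r^4-nr^2\omega+n>0,
\]
because $\omega<\beta=2r^2/n$. So if $r^2m\ge n$ at one such point, the same holds for all larger $r$. This contradicts $m<0$ near infinity.

\smallbreak
The last two steps show that $m\beta<2$ on $(r_3,\infty)$. There, $m>0$ implies $m\omega<2$. The point $r_3$ is covered by continuity.
\end{proof}

We now express the integral of Proposition~\ref{prop:key} in terms of $s$. Set
\[
 w=\frac{r^{n-2}\phi^3}{z},\qquad P(s)=(s+1)\big(3n-(n-1)s-3s^2\big),
\]
and note that $Dw=\kappa w$, with $\kappa=n-2+2A+s$.

\begin{lemma}\label{lem:id}
Let $\Pi=r^4+r^2k$ and $j=\Pi+Y-A(A+s+n)-(s+1)(s+n)$. Then
\begin{equation}\label{eq:id}
 D(wj)=r^Nf''(u)\phi^3+wP(s).
\end{equation}
Consequently,
\begin{equation}\label{eq:ineq}
 \int_0^\infty f''(u)\phi^3r^n\,dr\le-\int_0^\infty wP(s)\,\frac{dr}r .
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq:rho} and \eqref{eq:tau},
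\begin{gather*}
 DA=\Pi-A(A+n-1),\qquad DY=(3-A+s)Y-2r^4,\\
 D\Pi=2\Pi+2r^4+r^3f''(u)z .
\end{gather*}
Insert these relations and \eqref{eq:s} into
\[
 Dj=D\Pi+DY-(2A+s+n)DA-(A+2s+n+1)Ds .
\]
The terms $\pm2r^4$ cancel, and the terms containing $\Pi$ or $Y$ add up to $-\kappa(\Pi+Y)$. Therefore $Dj+\kappa j-r^3f''(u)z$ equals
\begin{multline*}
 (2A+s+n)A(A+n-1)-(A+2s+n+1)\big((s+1)(s-n)-2As\big)\\
 -(n-2+2A+s)\big(A(A+s+n)+(s+1)(s+n)\big).
\end{multline*}
In this polynomial, the coefficients of $A^3$, $A^2$ and $A$ vanish. The remaining term is
\[
 -(s+1)\big((2s+n+1)(s-n)+(n-2+s)(s+n)\big)=P(s).
\]
This proves \eqref{eq:id}.

At infinity, $w\le Cr^{n-3}u^2$ and $j$ grows polynomially, so $wj\to0$. Near $0$, write $s=-1+s_2r^2+O(r^4)$, where $s_2\ge0$ by Lemma~\ref{lem:lower}. Then
\[
 j=DA+Ds+(s-1)A-2s(s+1)=4s_2r^2+O(r^4),\qquad w\sim\frac{\phi(0)^3}{z'(0)}r^{n-3}.
\]
Since $n\ge1$, the function $wP(s)/r$ is integrable near $0$, and $wj$ has a finite nonnegative limit at $0$. Integrating \eqref{eq:id} against $dr/r$ gives \eqref{eq:ineq}.
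\end{proof}

The polynomial $P$ is negative for large $s$. Lemma~\ref{lem:upper} allows us to correct this by an exact derivative.

\begin{proof}[Proof of Proposition~\ref{prop:key} for $N\ge2$]
Write
\[
 P(s)=3(1+s)^2(1-s)+(n-1)(1+s)(3-s).
\]
By Lemma~\ref{lem:lower}, $P(s)>0$ at all points $r>0$ where $s\le0$. Where $s>0$, \eqref{eq:s} and Lemma~\ref{lem:upper} give
\begin{align*}
 w^{-1}D(ws^2)&=2s(Y-As)+3s^3-ns^2-2ns\\
 &\ge s(s-1)(3s+2)+(n-1)s(s-2),
\end{align*}
and hence
\[
 P(s)+\frac{12}5\,w^{-1}D(ws^2)\ge\frac35(s-1)^2(7s+5)+\frac{n-1}5\big(8+7(s-1)^2\big)\ge0 .
\]
The function $ws_+^2$ is $C^1$, with compact support in $(0,\infty)$. Therefore
\[
 \int_0^\infty wP(s)\frac{dr}r=\int_0^\infty\Big(wP(s)+\frac{12}5D(ws_+^2)\Big)\frac{dr}r>0,
\]
and \eqref{eq:ineq} concludes the proof.
\end{proof}

\section{Uniqueness of the semi-stable solution}\label{sec:uniq}

Let $E$ be the Banach space of real radial functions in $L^2(\R^N)\cap C_0(\R^N)$. Since $\HO(4+r^2)^{-1}$ is bounded below by a positive constant, $|\HO^{-1}v|\le C\|v\|_{L^\infty}(4+r^2)^{-1}$. Together with interior estimates and the compactness of $\Sigma\subset L^2$, this shows that $\HO^{-1}$ is compact on $E$. The map
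\[
 \F(\lambda,\mu,u)=u-\HO^{-1}\big(f(u)-\lambda u\big)
\]
is $C^1$ from $\R^2\times E$ to $E$, and its zeros are the solutions of \eqref{1S} which lie in $E$. At a positive solution, $D_u\F=\HO^{-1}L$ is Fredholm of index zero, so the implicit function theorem applies if $u$ is nondegenerate. A curve of zeros which is continuous, or $C^1$, in $E$ has the same regularity in $\Sigma$. Also, $\nu(u)$ is continuous on the set of positive solutions.

\begin{lemma}\label{lem:compact}
$1.$ A sequence of positive solutions with parameters $(\lambda_j,\mu_j)\to(\lambda,\mu)$, $\mu_j\ge0$, has a subsequence which converges in $E$ to a nonnegative solution. The limit is positive if $\lambda\ne-N$.\\
$2.$ The zeros of $\F$ close to a positive solution are positive.\\
$3.$ If all positive solutions are nondegenerate for $(\lambda,\mu)$ in a segment of $\{\lambda\ne-N,\ \mu\ge0\}$, then their number is finite and constant on this segment.
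\end{lemma}

\begin{proof}
Compactness follows from Proposition~\ref{prop:basic}. Every positive solution satisfies
\begin{equation}\label{eq:gauss}
 \int\big(\lambda+N-g(u)\big)u\gamma=0,
\end{equation}
so $\|g(u)\|_{L^\infty}\ge|\lambda+N|$. This proves the first point. If $u$ is a positive solution, then $0$ is the lowest eigenvalue of $\HO+\lambda-g(u)$, and it is simple. For a nearby zero $(\lambda',\mu',v)$ of $\F$, the second eigenvalue of the corresponding operator is still positive. So $v$ is a first eigenfunction and has one sign, which gives the second point. The third point follows from the first two and the implicit function theorem.
\end{proof}

\begin{lemma}\label{lem:uniqlow}
For $\lambda\le-N$, there is at most one positive solution.
\end{lemma}

\begin{proof}
First let $\mu=0$, a classical case \cite{BO}. Then $L=(\HO+\lambda-g(u))+bu^b$ is positive, so positive solutions are nondegenerate. Suppose $u_1,u_2$ are two of them, and consider a maximal interval on which $u_1>u_2$. The function $r^n(u_2u_1'-u_1u_2')$ is nonnegative at the left end and nonpositive at the right end, while its derivative $r^nu_1u_2(u_1^b-u_2^b)$ is positive. This is absurd, so uniqueness holds for $\mu=0$.

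For $\lambda<-N$ and $\mu>0$, apply Lemma~\ref{lem:low} and Lemma~\ref{lem:compact} on $\{\lambda\}\times[0,\mu]$. Finally, two positive solutions at $\lambda=-N$ would be nondegenerate, and would persist for $\lambda<-N$.
\end{proof}

\emph{From now on, $\mu>0$ is fixed.}

\begin{lemma}\label{lem:fold}
Let $u$ be a positive solution with frequency $\lambda$ and $\nu(u)=0$, and let $\phi>0$ span $\ker L$, with $\|\phi\|_{L^2}=1$. Near $(\lambda,u)$, the solutions in $E$ form a $C^1$ curve $(\lambda_t,u_t)$, $|t|<t_0$, with $(\lambda_0,u_0)=(\lambda,u)$ and $(\dot\lambda_0,\dot u_0)=(0,\phi)$. For $t\ne0$,
\[
 t\,\nu(u_t)>0\qquad\text{and}\qquad t\dot\lambda_t<0 .
\]
\end{lemma}

\begin{proof}
Since $\int u\phi>0$, the function $\partial_\lambda\F=\HO^{-1}u$ is not in the range of $D_u\F$. Thus $D_{(\lambda,u)}\F$ is onto, with kernel $\R(0,\phi)$, and the curve is given by the implicit function theorem, as in \cite{CR}. Let $L_t$ be the linearized operator at $u_t$, and $\phi_t>0$ its normalized first eigenfunction. Then $\phi_t\to\phi$ in $L^2$, and
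\[
 \nu(u_t)\int\phi_t\phi=(\lambda_t-\lambda)\int\phi_t\phi-\int c_t(u_t-u)\phi_t,\qquad
 c_t=\frac{f'(u_t)-f'(u)}{u_t-u}\,\phi,
\]
with $c_t=f''(u)\phi$ where $u_t=u$. Although $f''$ may be unbounded near $0$, we have $|f'(u_t)-f'(u)|\le C|u_t-u|/u$ and $\phi\le Cu$. So $c_t$ is uniformly bounded, and it converges pointwise to $f''(u)\phi$. As $(u_t-u)\phi_t/t\to\phi^2$ in $L^1$, Proposition~\ref{prop:key} yields
\[
 \lim_{t\to0}\frac{\nu(u_t)}t=-\int f''(u)\phi^3>0 .
\]
Finally, $L_t\dot u_t=-\dot\lambda_tu_t$ gives $\nu(u_t)\int\dot u_t\phi_t=-\dot\lambda_t\int u_t\phi_t$, and both integrals are positive for small $t$.
\end{proof}

\begin{proposition}\label{prop:uniq}
For each $\lambda$ there is at most one semi-stable positive solution, denoted by $U_\lambda$. If $U_{\lambda_1}$ exists, then $U_\lambda$ exists for all $\lambda\le\lambda_1$ and depends continuously on $\lambda$. For $\lambda<\lambda_1$ the dependence is $C^1$, with $\nu(U_\lambda)>0$ and $\partial_\lambda U_\lambda<0$.
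\end{proposition}

\begin{proof}
Let $u$ be a semi-stable positive solution at $\lambda_1$. We use the implicit function theorem if $\nu(u)>0$, and the part $t>0$ of the curve of Lemma~\ref{lem:fold} if $\nu(u)=0$. In both cases, $u$ is the endpoint of a $C^1$ branch $v_\lambda$ with $\nu(v_\lambda)>0$, defined on some interval $(\lambda_2,\lambda_1)$, which we take maximal. Along the branch, $\partial_\lambda v_\lambda=-L^{-1}v_\lambda<0$ by the maximum principle.

Suppose $\lambda_2>-\infty$. As $\lambda\downarrow\lambda_2$, the functions $v_\lambda$ increase, and by Lemma~\ref{lem:compact} they converge in $E$ to a semi-stable positive solution $v$. If $\nu(v)=0$, Lemma~\ref{lem:fold} shows that no solution near $v$ has frequency larger than $\lambda_2$, which is absurd. So $\nu(v)>0$ and the branch extends, contrary to maximality. Hence $\lambda_2=-\infty$.

Now take two semi-stable positive solutions at $\lambda_1$. Their branches agree for very negative $\lambda$ by Lemma~\ref{lem:uniqlow}. The subset of $(-\infty,\lambda_1)$ where they agree is closed, and it is open by the implicit function theorem. So they agree on $(-\infty,\lambda_1)$, and at $\lambda_1$ by continuity.
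\end{proof}

\section{Existence of a ground state}\label{sec:exist}

We write $S=S_{\lambda,\mu}$ when $\lambda$ is fixed. The next lemma is the variational form of Perron's method; we follow \cite[Theorem~I.2.4]{St}.

\begin{lemma}\label{lem:perron}
Let $\underline u\in X$ be a bounded nonnegative weak subsolution of \eqref{1S}, possibly zero. Then $S$ attains its minimum on $\{v\in X\text{ real};\ v\ge\underline u\}$, and every nonzero minimizer is a semi-stable positive solution.
\end{lemma}

\begin{proof}
The quantity $(\frac14|x|^2+\frac\lambda2)t^2-\frac\mu pt^p+\frac1{2q}t^q$ is bounded below for $t\ge0$, and nonnegative for large $|x|$. So $S$ is coercive on $X$. It is weakly lower semicontinuous, since $X$ embeds compactly into $L^2\cap L^p$. Let $U$ be a minimizer, and $d=U-\underline u\ge0$.

For real $\varphi\in C_c^\infty$ and $0<\eps<1$, set $\varphi_\eps=(-d-\eps\varphi)_+$. Then $U+\eps\varphi+\varphi_\eps\ge\underline u$, so $S'(U)(\eps\varphi+\varphi_\eps)\ge0$. Since $S'(\underline u)\varphi_\eps\le0$,
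\[
 -\eps S'(U)\varphi\le\big(S'(U)-S'(\underline u)\big)\varphi_\eps\le\eps\int_{\{0<d<-\eps\varphi\}}|\nabla d||\nabla\varphi|+O(\eps^2)=o(\eps).
\]
Thus $S'(U)\varphi\ge0$ for all $\varphi$, and $U$ is a solution. If $U\ne0$, it is positive. Since $S(U+\eps\varphi)\ge S(U)$ for $\varphi\ge0$, we get $\langle L\varphi,\varphi\rangle\ge0$ for all nonnegative $\varphi\in C_c^\infty$. By density, this also holds for the first eigenfunction of $L$.
\end{proof}

\begin{lemma}\label{lem:GS}
If $w$ is a nontrivial solution of \eqref{1S}, then $U_\lambda$ exists, $|w|\le U_\lambda$, and $S(U_\lambda)\le S(w)$. Equality of the actions holds only if $w=e^{i\theta}U_\lambda$ for some $\theta\in\R$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:perron} with $\underline u=|w|$. By Proposition~\ref{prop:uniq}, the only minimizer is $U_\lambda$. Hence $|w|\le U_\lambda$ and $S(U_\lambda)\le S(|w|)\le S(w)$. In case of equality, $|w|$ is a minimizer, so $|w|=U_\lambda$. Then $w$ lies in the kernel of $\HO+\lambda-g(U_\lambda)$, which is $\mathbb CU_\lambda$.
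\end{proof}

\begin{lemma}\label{lem:range}
There is $\ls\in(-N,\infty)$ such that $U_\lambda$ exists if and only if $\lambda\le\ls$. Moreover $\nu(U_{\ls})=0$, and $\hat S_{-N,\mu}<0<\hat S_{\ls,\mu}$.
\end{lemma}

\begin{proof}
Since $S(|v|)\le S(v)$, Lemma~\ref{lem:perron} with $\underline u=0$ shows that $\inf_XS$ is attained, either at $0$ or at $U_\lambda$. For small $\eps>0$,
\[
 S_{-N,\mu}(\eps\gamma)=-\frac{\mu\eps^p}p\int\gamma^p+\frac{\eps^q}q\int\gamma^q<0 .
\]
So for $\lambda$ close to $-N$, $U_\lambda$ exists and has negative action. By \eqref{eq:gauss}, its existence implies $\lambda\le\max g-N$. Let $\ls$ be the supremum of the frequencies for which it exists. Lemma~\ref{lem:compact} shows that $U_{\ls}$ exists, and Proposition~\ref{prop:uniq} gives all smaller frequencies. The implicit function theorem rules out $\nu(U_{\ls})>0$.

Let $(\lambda_t,u_t)$ be the curve of Lemma~\ref{lem:fold} through $U_{\ls}$. For small $t\ne0$,
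\[
 \frac d{dt}S_{\ls,\mu}(u_t)=(\ls-\lambda_t)\int u_t\dot u_t>0 .
\]
So $U_{\ls}$ does not minimize $S_{\ls,\mu}$ on $X$. The minimum is therefore attained at $0$, and $S_{\ls,\mu}(U_{\ls})>0$.
\end{proof}

\section{Lyapunov stability of the ground state}\label{sec:stab}

We use the Lyapunov method of \cite{We,GSS}. No slope condition is needed, since the linearized operator is nonnegative.

\begin{lemma}\label{lem:stab}
Assume $(N-2)q\le2N$ and $\lambda\le\ls$. Set $U=U_\lambda$ and
\[
 \mathcal V(\psi)=S_{\lambda,\mu}(\psi)+\big(Q(\psi)-Q(U)\big)^2,\qquad
 d(\psi)=\inf_{\theta\in\R}\|\psi-e^{i\theta}U\|_\Sigma .
\]
There are $c,\eps_0>0$ such that $\mathcal V(\psi)-\mathcal V(U)\ge c\,d(\psi)^2$ whenever $d(\psi)\le\eps_0$.
\end{lemma}

\begin{proof}
The functional $\mathcal V$ is $C^2$ on the real Hilbert space $\Sigma$, it is gauge invariant, and $\mathcal V'(U)=0$. For $v=v_1+iv_2$,
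\[
 \mathcal V''(U)(v,v)=\langle Lv_1,v_1\rangle+\big\langle(\HO+\lambda-g(U))v_2,v_2\big\rangle+2\Big(\int Uv_1\Big)^2 .
\]
All three terms are nonnegative. The kernel of $L$ is trivial or spanned by a positive function, so the first and third terms vanish together only if $v_1=0$. The second vanishes only if $v_2\in\R U$. This quadratic form is the sum of $\|v\|^2_\Sigma$ and a weakly continuous form, so it is coercive on the orthogonal complement of $iU$ in $\Sigma$. If $\theta$ realizes $d(\psi)$, then $e^{-i\theta}\psi-U$ lies in this complement, and Taylor's formula concludes.
\end{proof}

\section{Nondegeneracy of the other positive solutions}\label{sec:nondeg}

In this section, $(N-2)p\le2N$ and $u$ is a positive solution. We use the test functions $rz-\theta u$, an idea going back to Kwong \cite{Kw}. By \eqref{eq:L},
\[
 L(rz-\theta u)=\Psi_\theta u,\qquad \Psi_\theta=2K-\theta\Gamma .
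\]
With $\Gamma_1=b^2u^b-a^2\mu u^a>a\Gamma$, we have $DK=4r^2-\eta\Gamma$ and
\begin{equation}\label{eq:DPsi}
 D\Psi_\theta=8r^2-\eta(2\Gamma-\theta\Gamma_1).
\end{equation}
On $(0,r_g)$ we have $g(u(r))>g(u(0))$, and $g(u(0))>\lambda$ because $\Delta u(0)<0$. So $K<2r^2$ there, and \eqref{eq:DPsi} gives
\begin{equation}\label{eq:cross}
 0<r<r_g,\quad\theta\ge\eta(r),\quad\Psi_\theta(r)=0\quad\Longrightarrow\quad D\Psi_\theta(r)>8r^2-4K>0 .
\end{equation}
We also use the Pohozaev function
\[
 \mathcal P=r^N\big(z^2+2F(u)-(r^2+\lambda)u^2\big)-(N-2)r^nuz .
\]
It vanishes at $0$ and at infinity, and with $c_t=\frac{2N}t-(N-2)$,
\begin{equation}\label{eq:poh}
 \mathcal P'=r^nu^2\big(c_p\mu u^a-c_qu^b-4r^2-2\lambda\big).
\end{equation}
Our assumption on $p$ means that $c_p\ge0$. The use of $\mathcal P$ in the next lemma is familiar from equations without potential; see e.g. \cite[Section~2]{SZ}.

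\begin{lemma}\label{lem:eta}
We have $\eta'>0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $Z=r^nu^2\eta'$, which is positive for small $r>0$ and tends to $0$ at infinity. By \eqref{eq:green} and \eqref{1S},
\[
 Z'=-r^nu^2(2K-\eta\Gamma),\qquad Z=\mathcal P+r^N\Big(\frac ap\mu u^p-\frac bqu^q\Big).
\]

Suppose that $Z\le0$ somewhere in $(0,r_g]$, and let $r_*$ minimize $Z$ on this interval. If $r_*<r_g$, then $\Psi_\theta(r_*)=0$ for $\theta=\eta(r_*)$. By \eqref{eq:cross}, $(2K-\eta\Gamma)'=\Psi_\theta'-\eta'\Gamma>0$ at $r_*$. Thus $Z''(r_*)<0$, which is absurd. If $r_*=r_g$, then $Z'(r_g)\le0$ gives $K(r_g)\ge0$. Beyond $r_g$, $K$ is increasing and $\Gamma<0$, so $Z'<0$. This contradicts $Z(\infty)=0$. Hence $Z>0$ on $(0,r_g]$.

Let $r_m\in[0,r_g]$ be the smallest radius beyond which $a\mu u^a>\frac pqbu^b$. It remains to prove that $\mathcal P\ge0$ on $(r_m,\infty)$. For $N=1$, we have $\mathcal P=uz+r\int_r^\infty2tu^2dt>0$. Let $N\ge2$. Either $r_m=0$, or $\mathcal P(r_m)=Z(r_m)$, so $\mathcal P(r_m)\ge0$. Since $c_p\ge0$ and $pc_p\ge qc_q$, we have $c_pa\mu u^a\ge c_qbu^b$ on $(r_m,\infty)$. The bracket in \eqref{eq:poh} is therefore decreasing there. So $\mathcal P'$ changes sign at most once, from positive to negative, and $\mathcal P(\infty)=0$ gives $\mathcal P\ge0$.
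\end{proof}

\begin{proposition}\label{prop:nondeg}
If $\lambda>-N$ and $u$ is degenerate, then $\nu(u)=0$.
\end{proposition}

\begin{proof}
Let $\phi$ be as in Lemma~\ref{lem:ratio}. We must show that $\phi$ has no zero. Suppose that it has one, and let $R_1\le R$ be its first and last zeros. Take $\theta=\eta(R)$ and $\Psi=\Psi_\theta$. By Lemma~\ref{lem:eta}, the function $\xi=rz-\theta u=(\eta-\theta)u$ is negative on $[0,R)$ and vanishes at $R$. From \eqref{eq:green},
\begin{equation}\label{eq:orth}
 \int_R^\infty\Psi u\phi\,r^ndr=0,\qquad
 \int_0^{R_1}\Psi u|\phi|\,r^ndr=-R_1^n\xi(R_1)|\phi'(R_1)|\ge0 .
\end{equation}
So $\Psi(r_*)\ge0$ for some $r_*\in(0,R)$. We show that the first integral in \eqref{eq:orth} is positive, which is a contradiction.

\smallbreak
\noindent{\bf First case: $a\theta\le2$.} For $r\ge r_g$, we have $2\Gamma-\theta\Gamma_1<(2-a\theta)\Gamma\le0$, so $D\Psi>0$ by \eqref{eq:DPsi}. Together with \eqref{eq:cross}, this shows that $\Psi'>0$ at each zero of $\Psi$ in $(0,\infty)$. Hence $\Psi>0$ on $(r_*,\infty)$.

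\smallbreak
\noindent{\bf Second case: $a\theta>2$.} Write
\[
 \Psi=4r^2+2\lambda+h,\qquad h=(a\theta-2)\mu u^a-(b\theta-2)u^b .
\]
As a function of $r$, $h$ is increasing as long as it is nonpositive, and it is positive afterwards. If $h(r_*)\le0$, then $4r_*^2+2\lambda\ge0$, and again $\Psi>0$ on $(r_*,\infty)$.

If $h(r_*)>0$, then $\Psi>4r^2+2\lambda$ on $(R,\infty)$. Let
\[
 I(r)=\int_r^\infty(4t^2+2\lambda)u^2t^ndt .
\]
Testing \eqref{1S} with $u$ and using $\lambda>-N$, we get $\mu\int u^p\ge\int u^q$. Since $c_p\ge0$ and $c_p>c_q$, \eqref{eq:poh} gives $I(0)=\int_0^\infty(c_p\mu u^p-c_qu^q)r^ndr>0$. As $4t^2+2\lambda$ is increasing, $I>0$ everywhere. By Lemma~\ref{lem:ratio}, $\phi/u$ is bounded and increasing on $(R,\infty)$, and it vanishes at $R$. Therefore
\[
 \int_R^\infty\Psi u\phi\,r^ndr>-\int_R^\infty I'\,\frac\phi u\,dr=\int_R^\infty I\,\Big(\frac\phi u\Big)'dr>0 .\qedhere
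\]
\end{proof}

\section{Proof of Theorems~\ref{theo:main} and \ref{theo:main2}}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Lemmas~\ref{lem:GS} and \ref{lem:range}, with Proposition~\ref{prop:basic}, give $(1^o)$. Proposition~\ref{prop:uniq} and Lemma~\ref{lem:range} give $(2^o)$.

For $\lambda<\ls$, we have $\frac d{d\lambda}\hat S_{\lambda,\mu}=Q(U_\lambda)$, which is positive and strictly decreasing. By Lemma~\ref{lem:range}, $\hat S_{\lambda,\mu}$ vanishes at a unique point $\lambda^0_\mu\in(-N,\ls)$. This is $(3^o)$.

For $(4^o)$, we may assume $\eps<\eps_0$. Choose $\delta<\eps$ so small that $\mathcal V(\psi(0))-\mathcal V(U_\lambda)<c\eps^2/4$. Since $\mathcal V(\psi(t))$ is constant and $d(\psi(t))$ is continuous, Lemma~\ref{lem:stab} shows that $d(\psi(t))<\eps/2$ for all $t\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main2}]
The case $\lambda\le-N$ is Lemma~\ref{lem:uniqlow}. By Propositions~\ref{prop:nondeg} and \ref{prop:uniq}, the only degenerate positive solution with $\lambda>-N$ is $U_{\ls}$. Every positive solution at $\lambda=\ls$ is degenerate, since otherwise it would persist for larger $\lambda$. This proves $(1^o)$.

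By Lemma~\ref{lem:compact}, all positive solutions with $\lambda$ close to $\ls$ are close to $U_{\ls}$. Lemma~\ref{lem:fold} then shows that there are exactly two of them for $\lambda$ slightly below $\ls$. By Lemma~\ref{lem:compact} again, there are exactly two on all of $(-N,\ls)$. The implicit function theorem shows that $V_\lambda$ is $C^1$. As $\lambda\downarrow-N$, its limit points can only be $0$ or $U_{-N}$. The latter is excluded by local uniqueness near the nondegenerate solution $U_{-N}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:FFS}]
Being increasing and concave, $\lambda\mapsto\hat S_{\lambda,\mu}$ is a bijection from $(-\infty,\ls]$ onto $(-\infty,S^\sharp_\mu]$. Let $\hat S_{\lambda,\mu}=S$. A nontrivial solution with action $S$ and frequency $\lambda'$ satisfies $\hat S_{\lambda',\mu}\le S$, hence $\lambda'\le\lambda$. Equality holds exactly when it belongs to $\G_{\lambda,\mu}$. It remains to apply Theorem~\ref{theo:main}.
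\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:basic}}\label{sec:app}

\noindent{\bf First point.} By Kato's inequality \cite{Ka}, $(\HO+\lambda)|w|\le f(|w|)$ weakly. Choose $M$ such that $g(t)\le\lambda$ for $t\ge M$. Testing with $(|w|-M)_+$ gives $|w|\le M$. Next choose $R$ with $\frac34R^2>\max g-\lambda$. For $r\ge R$, the function $Me^{(R^2-r^2)/4}$ is a supersolution of $\HO+\lambda-\max g$, whose potential is positive there. So it dominates $|w|$. The bound on $\nabla w$ follows from interior estimates.

\smallbreak
\noindent{\bf Second point.} Positivity and smoothness follow from the strong maximum principle and elliptic regularity. The decay of $\phi$ follows from the comparison just used. For the symmetry we use moving planes, in the small measure form of \cite{BN}.

For $t>0$, let $x^t=(2t-x_1,x_2,\dots,x_N)$ and $d_t(x)=u(x^t)-u(x)$ on $\{x_1>t\}$. Then
\[
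 (\HO-c_t)d_t=(|x|^2-|x^t|^2)u(x^t)>0,
\]
where $|c_t|\le C_0$ uniformly in $t$. Testing with the negative part gives $\|d_t^-\|_\Sigma^2\le C_0\|d_t^-\|_{L^2}^2$. Take $R^2=2C_0$. By the H\"older and Sobolev inequalities, there is $\delta>0$ such that $d_t^-=0$ as soon as the set $\{d_t<0\}\cap B_R$ has measure less than $\delta$.

The set of $t>0$ for which $d_t\ge0$ thus contains $[R,\infty)$, and it is closed in $(0,\infty)$. It is also open: $d_t\ge0$ implies $d_t>0$, so the above measure is small for nearby values of $t$. Hence $d_t>0$ for all $t>0$. The direction being arbitrary, $u$ is radial, and Hopf's lemma gives $u'<0$ for $r>0$. Finally, $-\partial_1u$ is positive on $\{x_1>0\}$ and satisfies $L(-\partial_1u)=2x_1u>0$ there. Hopf's lemma at the origin gives $u''(0)<0$.

\smallbreak
\noindent{\bf Third point.} For large $r$, the function $\rho=y'/(ry)$ satisfies
\[
 \rho'=r(1-\rho^2)+O\big((1+|\rho|)/r\big).
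\]
Fix $\eps\in(0,1)$. For large $r$, we have $\rho'\le-\rho^2$ where $\rho\le-1-\eps$, and $\rho'\ge1$ where $|\rho|\le1-\eps$. If $\rho\le-1-\eps$ at some large radius, then $\rho$ blows up at a finite radius, which is impossible. If $\rho\ge-1+\eps$ at some large radius, then eventually $\rho\ge1-\eps$, which contradicts the decay of $y$. Hence $\rho\to-1$.

\end{document}
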